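\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\IPR}{{\rm IPR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}

\title{Power-Law Growth of the Inverse Participation Ratio in Sinai Kicked Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenstates that are uniform on classical scales can be far from random on the scale of a single channel. For Sinai-type systems with $N$ momentum channels, Kaplan and Heller predicted a cubic tail in the intensity distribution and a mean inverse participation ratio (IPR) growing as $\log N$. We prove that the localization is stronger by a power of $N$. In their Sinai kicked map, with the bump height drawn from any interval, the mean IPR is at least of order $N^{1/4}$ with probability arbitrarily close to one. When the scattering inside the bump is described by a random unitary matrix, we obtain the eigenstate distribution exactly and prove matching upper bounds. The mean IPR is then of exact order $N^{1/4}$, and the $\nu$th intensity moment is of order $1+N^{\nu-7/4}$. The cubic tail holds, in integrated form, up to intensity $\sqrt N$, where diffraction changes the exponent to $5/2$. The IPR of a typical eigenstate of this ensemble remains at most logarithmic.
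\end{abstract}
\maketitle

\section{Introduction}

Two descriptions of chaotic eigenstates are in common use. The random wave and random matrix conjectures~\cite{rmt} predict Gaussian amplitudes down to the scale of one wavelength or one channel. The quantum ergodicity theorems~\cite{qe} are rigorous, but concern only intensities averaged over classically large regions. A system may obey the second description and violate the first, and one would like to know by how much.

Kaplan and Heller~\cite{kh} studied this question for the Sinai billiard and for a kicked map modeled on it. Momenta close to those of the collision-free orbits decay slowly, and so are shared among unusually few eigenstates. Combining the classical decay rates with an assumption of Gaussian fluctuations at long times, they argued that the mean inverse participation ratio (IPR) in the momentum basis grows as $\log N$, where $N$ is the number of channels. They estimated the contribution of the fully localized ``bouncing ball'' states to be independent of $N$.

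Bouncing ball states have a literature of their own. Power laws for their number in billiards were predicted in Ref.~\cite{bb}, and L\"ock, B\"acker, and Ketzmerick~\cite{lbk} derived such laws semiclassically from the rates of decay into the chaotic sea. On the rigorous side, Hassell~\cite{hassell} showed by varying a parameter that almost every stadium has eigenstates that do not equidistribute in phase space. Li and Liu~\cite{liliu} obtained the same conclusion in position space. Closest in method to the present paper is the work of Li and Zworski~\cite{lz}. They make a stretching parameter complex, use harmonic measure to return to real values, and find a sequence of eigenstates concentrating in the rectangle of almost every stretched stadium. These theorems concern the existence of exceptional states and do not estimate the IPR. Fractal structure in momentum space is known for pseudointegrable billiards~\cite{bs} and has been proved for point scatterers~\cite{ku}, neither of which is classically chaotic. We know of no earlier proof or correction of the logarithmic law.

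Here we show that for the kicked map the logarithm must be replaced by a power. The following estimate, which serves only as motivation, explains the exponent. A channel $j$ steps away from a collision-free momentum decays classically at the rate $j/N$. For $j<\sqrt N$, however, the wave meets the bump at grazing incidence and is mostly reflected. As in an open resonator with plane mirrors~\cite{foxli}, the rate drops to $j^2/N^{3/2}$. This is below the level spacing $1/N$ for all $j<N^{1/4}$. Each of these channels should therefore belong to a bounded number of eigenstates and add a constant to the mean IPR.

We prove the lower bound $N^{1/4}$ for the ensemble of kicked maps used in Ref.~\cite{kh}, with no assumption on the long-time dynamics. We prove that the exponent is sharp, and determine the order of the whole intensity tail, for an ensemble with the same free motion and the same bump region but with random scattering inside the bump.

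Section~\ref{sec:def} defines the systems and states the results. In Section~\ref{sec:abs} the averaged spectrum is reduced to a deterministic problem about free propagation, which is solved in Section~\ref{sec:diff}. The lower bounds follow in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. The last section lists what remains open.

\section{Measures of localization in Sinai kicked maps}
\label{sec:def}

\subsection{Intensity statistics}

Let $|n\rangle$ be the momentum channels and $|\xi\rangle$ an orthonormal basis of eigenstates of an $N\times N$ unitary matrix $U$, with eigenvalues $z_\xi$. As in Ref.~\cite{kh}, the intensities $P_{n\xi}=N|\langle n|\xi\rangle|^2$ have mean one, and
\begin{equation}
\overline{P^\nu}=\frac1{N^2}\sum_{n,\xi}P_{n\xi}^\nu,\qquad
\IPR=\overline{P^2},\qquad \IPR_\xi=\frac1N\sum_nP_{n\xi}^2 .
\end{equation}
We describe the tail by the fraction of the total intensity carried by values of at least $x$,
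\begin{equation}
W(x)=\frac1{N^2}\sum_{P_{n\xi}\ge x}P_{n\xi},\qquad\text{so that}\qquad
\overline{P^\nu}=(\nu-1)\int_0^Nx^{\nu-2}W(x)\,dx\quad(\nu>1).
\label{mom}
\end{equation}
The density $x^{-3}$ predicted in Ref.~\cite{kh} corresponds to $W(x)\sim1/x$. If this held up to $x\sim N$, it would give $\IPR\sim\log N$.

\subsection{Definition of the ensembles}

Let $\hbar=1/(2\pi N)$, $q_j=j/N$, and $p_n=(n+\epsilon)/N$, with $j,n=0,\dots,N-1$ and $\langle q_j|n\rangle=N^{-1/2}e^{ip_nq_j/\hbar}$. Free motion for one period is
\begin{equation}
F|n\rangle=z_n|n\rangle,\qquad z_n=e^{-ip_n^2/2\hbar}.
\end{equation}
We take $\epsilon=0$ for even $N$ and $\epsilon=1/2$ for odd $N$, so that both $|n\rangle$ and $z_n$ extend periodically to all $n\in\Z$. Values of $\epsilon$ that break parity, as in the computations of Ref.~\cite{kh}, are treated in Section~\ref{sec:twist}.

The bump is an open arc $B$ of fixed length $f\in(0,1)$ on the unit position circle, and $\Pi$ is the projector onto the sites in $B$. The \emph{Sinai kicked map} is
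\begin{equation}
U=F\,e^{-iKV(\hat q)/\hbar},
\label{kick}
\end{equation}
with $K$ uniformly distributed on any fixed interval. The profile $V$ vanishes outside $B$, and $V(q)\ge c\dist(q,\partial B)^2$ in $B$ for some $c>0$. Both profiles of Ref.~\cite{kh} qualify, in particular the parabola $V=[(f/2)^2-(q-\frac12)^2]/2f$. The \emph{random bump} ensemble is
\begin{equation}
U=F\,(1-\Pi+u\Pi),
\label{haar}
\end{equation}
where $u$ is drawn from the circular unitary or circular orthogonal ensemble (CUE or COE) on the sites in $B$.

\subsection{Results}

Throughout, $N$ is sufficiently large. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when this holds in both directions. Constants may depend on $f$, $V$, the interval of $K$, and $\nu$. They do not depend on $N$, the channel, the quasienergy, or $x$.

\medskip\noindent\textbf{Theorem 1.} \emph{Take either ensemble and let $0<\eta<1$. There is $c_\eta>0$ such that, for each $x\in[1,c_\eta N]$, with probability at least $1-\eta$,}
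\begin{equation}
W(x)\ge c_\eta\left(\frac1x+\frac1{N^{1/4}\sqrt x}\right).
\label{lowerW}
\end{equation}
\emph{In particular, with probability at least $1-\eta$,}
\begin{equation}
\IPR\ge c_\eta^{3/2}N^{1/4}.
\label{lowerI}
\end{equation}
\emph{A bound of the form~(\ref{lowerI}) also holds for $f<1/2$ and any fixed $\epsilon\in(0,1)$ with $4\epsilon\notin\Z$.}
\medskip

Events that each have probability at least $1-\eta$ occur infinitely often with probability at least $1-\eta$. Hence $\limsup_NN^{-1/4}\,\IPR>0$ for almost every $K$, and the logarithmic law fails for almost every bump height.

\medskip\noindent\textbf{Theorem 2.} \emph{For the random bump there is $c>0$ such that, for $1\le x\le cN$ and each fixed $\nu>1$,}
\begin{equation}
\E\,W(x)\asymp\frac1x+\frac1{N^{1/4}\sqrt x},\qquad
\E\,\overline{P^\nu}\asymp1+N^{\nu-7/4},\qquad \E\,\IPR\asymp N^{1/4}.
\label{sharp}
\end{equation}
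\emph{For each $\eta>0$ there is $C_\eta$ such that a uniformly chosen eigenstate has $\IPR_\xi\le C_\eta\log N$ with probability at least $1-\eta$.}

\section{Absorbing dynamics and the averaged spectrum}
\label{sec:abs}

In Ref.~\cite{kh} the bump is replaced by an absorber as a short-time approximation. After a suitable average the replacement is exact at all times, by the analyticity argument familiar from the Lloyd model and the Poisson kernel~\cite{lloyd}.

For the kicked map, first give $K$ the density $1/[\pi(1+K^2)]$. For $t\ge0$ the matrix $U^t$ is bounded and analytic in ${\rm Im}\,K\le0$, so its average is its value at $K=-i$. For the random bump, the law of $u$ is invariant under $u\to e^{i\alpha}u$, and averaging over $\alpha$ removes every term containing $u$. In both cases
\begin{equation}
\E\,U^t=T^t,\qquad T=Fd,
\label{avg}
\end{equation}
with $d=e^{-V/\hbar}$ and $d=1-\Pi$, respectively. The uniform density of $K$ is at most a constant times the Cauchy density. Upper bounds on averages of nonnegative quantities therefore carry over to it.

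Put $D=\sqrt{1-d^2}$, and let $B^\circ$ consist of the points of $B$ at distance at least $\sqrt\hbar$ from its ends. Then $0\le1-d\le D\le\Pi$, and $D\gtrsim1$ on $B^\circ$.

Call an eigenvector of $F$ \emph{dark} if it vanishes on $B$. The dark vectors span a subspace that reduces $U$, $T$, and $\Pi$. On its complement $T$ has no eigenvalue of modulus one, because $d<1$ on $B$. On this complement, Eq.~(\ref{avg}) shows that the averaged spectral measure has, with respect to $d\theta/2\pi$ at $z=e^{i\theta}$, the density
\begin{align}
\rho(z)&=(1-\bar zT)^{-1}+(1-zT^\dagger)^{-1}-1\nonumber\\
&=(\bar z-T^\dagger)^{-1}D^2(z-T)^{-1}=\Psi\Psi^\dagger,\qquad\Psi=(z-T)^{-1}FD.
\label{rho}
\end{align}
We set $\rho=0$ on the dark subspace. If $\psi=\Psi v$, then $z\psi=F(d\psi+Dv)$, so $\|d\psi+Dv\|=\|\psi\|$. Since $\|d\psi+Dv\|^2+\|D\psi-dv\|^2=\|\psi\|^2+\|v\|^2$, we obtain the standard flux identity of discrete-time scattering~\cite{contr},
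\begin{equation}
\|D\Psi v-dv\|=\|v\|,\qquad\text{and hence}\qquad\|D\Psi\|\le2.
\label{flux}
\end{equation}

We bound $\rho$ by asking how efficiently a state can be produced from sources in the bump, in the spirit of control theory for eigenfunctions~\cite{bz}. Define the \emph{cost} of a vector $a$ by
\begin{equation}
[a]_z=\inf\big\{\|\Pi b\|+\|c\|+N^{10}\|e\|:\ a=(F-z)b+c+e,\ \ c\text{ supported in }B^\circ\big\}.
\end{equation}
This seminorm involves only $F$ and $B$. The term $e$ allows us to discard negligible errors. From $Fa=za+(F-z)a$ and from factoring $F^\ell-z^\ell$ we get
\begin{equation}
[a]_z\le[F^ta]_z+|t|\,\|a\|\quad(t\in\Z),\qquad
[(F^\ell-z^\ell)b]_z\le\sum_{t=0}^{\ell-1}\|\Pi F^tb\|.
\label{rules}
\end{equation}

Write $\|a\|_\rho=\langle a|\rho|a\rangle^{1/2}$. Equations~(\ref{rho}) and~(\ref{flux}) give
\[
\|(T-z)b\|_\rho=\|Db\|,\qquad\|FDv\|_\rho\le2\|v\|,\qquad\|Dv\|_\rho\le2\|v\|.
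\]
Since $(F-z)b=(T-z)b+F(1-d)b$, the first two imply $\|(F-z)b\|_\rho\le3\|\Pi b\|$. The third implies $\|c\|_\rho\lesssim\|c\|$ for $c$ supported in $B^\circ$. A dark eigenvector with eigenvalue $z$ is orthogonal to both $(F-z)b$ and $c$. Thus
\begin{equation}
\langle a|\rho(z)|a\rangle\lesssim[a]_z^2\,\big(1+N^{-20}\tr\rho(z)\big),\qquad
|\langle\xi|a\rangle|\le N^{-10}[a]_{z_\xi}\quad(\xi\text{ dark}).
\label{point}
\end{equation}
The number of dark states plus $\int\tr\rho\,d\theta/2\pi$ equals $N$. If $1_J(U)$ is the spectral projector on a subset $J$ of the circle, it follows that in both ensembles
\begin{equation}
\E\,\|1_J(U)a\|^2\lesssim\int_J[a]_z^2\,d\theta+N^{-19}\sup_{z\in J}[a]_z^2 .
\label{bridge}
\end{equation}

\section{Diffraction by the bump}
\label{sec:diff}

\subsection{Fresnel coordinates}

Let $L=\hbar^{-1/2}=\sqrt{2\pi N}$. Near a phase space point $(y,p_0)$ we use the coordinates $x=L(q-y)$ and $k=L(p-p_0)$. (In this section $x$ is a position.) The channels sit at $k_n=L(p_n-p_0)$, with spacing $2\pi/L$. A decaying function $\phi(x)$ on the line defines a vector $\Phi_y\phi$ by
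\begin{equation}
\langle q_j|\Phi_y\phi\rangle=\sqrt{L/N}\sum_{r\in\Z}e^{-2\pi i\epsilon r}e^{ip_0(q_j+r)/\hbar}\,\phi\big(L(q_j+r-y)\big).
\label{pos}
\end{equation}
With $\hat\phi(k)=\int\phi e^{-ikx}dx$, Poisson summation gives
\begin{equation}
\Phi_y\phi=L^{-1/2}\sum_{n\in\Z}\hat\phi(k_n)e^{-ik_nLy}|n\rangle .
\label{momrep}
\end{equation}
Let $\cF=e^{i\partial_x^2/2}$. Expanding $p_n^2$ about $p_0$, we find
\begin{equation}
F\Phi_y=e^{-ip_0^2/2\hbar}\,\Phi_{y+p_0}\cF.
\label{inter}
\end{equation}
Also, $\Phi_{y+1}$ equals $\Phi_y$ times a constant phase.

Write $\jb x=\sqrt{1+x^2}$. We say that $h$ is \emph{concentrated} on an interval $I$ if $|h^{(i)}(x)|\le C_{ir}\jb{\dist(x,I)}^{-r}$ for all $i$ and $r$, with constants independent of $N$ and of the other parameters. For real $k$ and $1\le|I|\lesssim L$, Eq.~(\ref{pos}) then gives $\|\Phi_y(e^{ikx}h)\|\lesssim|I|^{1/2}$. Moreover,
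\begin{equation}
\cF^t(e^{ikx}h)=e^{-itk^2/2}e^{ikx}(\cF^th)(x-tk),
\label{gal}
\end{equation}
and $\cF^th$ is concentrated on $I$ for bounded $t$. To see the last point, split $h$ smoothly into pieces of unit length, and use that $\cF^t$ commutes with translations and is continuous on Schwartz functions.

A \emph{resonance} is a rational momentum $p_0$ whose reduced denominator satisfies $\ell\le1/f$. There are finitely many, separated by at least $f^2$. Put $\delta=f^2/20$. At a resonance, Eq.~(\ref{inter}) gives
\begin{equation}
F^\ell\Phi_y=\omega\,\Phi_y\cF^\ell,\qquad z_n^\ell=\zeta(k_n),\qquad\zeta(k)\equiv\omega e^{-i\ell k^2/2},
\label{res}
\end{equation}
with a phase $\omega$ independent of $y$. The $\ell$ copies $B+\Z/\ell$ of the bump leave $\ell$ \emph{corridors} of width $w=1/\ell-f\ge0$. We call the points of $\partial B+\Z/\ell$ \emph{edges}.

Fix a smooth step $\sigma$, equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. When $y$ is the right end of a copy of $B$, the functions
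\begin{equation}
\chi_B(x)=1-\sigma(x)-\sigma(-fL-x),\qquad\chi(x)=\sigma(x)+\sigma(wL-x)-1
\label{cut}
\end{equation}
are windows for that copy and for the corridor to its right. These $2\ell$ windows form a partition of unity on the position circle. The window belonging to $B$ itself is supported in $B^\circ$.

\subsection{Waves near an edge}

\subsubsection{Packets of Fresnel size}

The central estimate says that a wave at an end of the bump has bounded cost at every quasienergy, including those of the long-lived corridor modes. Let $|\phi|_*=\max_{i\le70}\sup_x\jb x^{70}|\phi^{(i)}(x)|$. \emph{For every resonance and either end $y$ of $B$,}
\begin{equation}
[\Phi_y\phi]_z\lesssim|\phi|_* .
\label{edge}
\end{equation}

By reflection we may take $y$ to be the right end. Let $X<\infty$ be the supremum of the cost over $|\phi|_*\le1$, and take such a $\phi$. Then $\hat\phi$ and its first two derivatives are $O(\jb k^{-70})$. We shall construct a source $c(x)$, lying almost entirely in the bump, whose transform agrees with $\hat\phi$ at the real zeros of $\zeta(k)-z^\ell$. We write the construction for $\ell=1$. Rescaling $k$ by $\sqrt\ell$ gives the general case.

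Choose $E\in(-2\pi,2\pi]$ with $z=\omega e^{-iE/2}$, so that
\begin{equation}
|\zeta(k)-z|\asymp\min_{j\ge0}|k^2-E-4\pi j|.
\label{zeros}
\end{equation}
Take as nodes $\pm\kappa_j$, where $\kappa_0=\sqrt{\max(E,0)}$ and $\kappa_j=\sqrt{E+4\pi j}$ for $j\ge1$. For $j\ge1$, all other nodes are at least $3/\kappa_j$ away from $\kappa_j$. Let $\mu_0$ be smooth, supported in $(-3\pi,3\pi)$, and equal to one on $[-2\pi,2\pi]$. Let $\mu_1$ be smooth and supported in $(-1,1)$, with $\mu_1(0)=1$. For a large constant $R$, set
\begin{equation}
\hat c(k)=\mu_0(k^2-E)\,e^{iRk}\lambda(k)
+\sum_{\kappa=\pm\kappa_j,\ j\ge1}\hat\phi(\kappa)\,\mu_1\big(\kappa(k-\kappa)\big)\,e^{iR\kappa^2(k-\kappa)} .
\label{source}
\end{equation}
Here $\lambda$ is the affine function that interpolates $e^{-iRk}\hat\phi(k)$ at $\pm\kappa_0$, or is tangent to it at zero if $\kappa_0=0$. Its coefficients are $O(R)$.

The difference $\hat\phi-\hat c$ vanishes at every node, and doubly at zero if $\kappa_0=0$. Its first two derivatives are $O_R(\jb k^{-66})$. If the minimum in Eq.~(\ref{zeros}) is attained at $j\ge1$, it is at least $||k|-\kappa_j|$, and we apply the mean value theorem. If it is attained at $j=0$, then $k$ is bounded, the minimum is at least $|k^2-\kappa_0^2|$, and we apply the remainder formula for linear interpolation. In both cases
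\[
|\hat\phi(k)-\hat c(k)|\le C_R\jb k^{-66}\,|\zeta(k)-z^\ell| .
\]
Dividing term by term in Eq.~(\ref{momrep}), we obtain $\Phi_y(\phi-c)=(F^\ell-z^\ell)b$ with $\|b\|\le C_R$. By Eq.~(\ref{rules}) this vector has cost at most $C_R$.

We now locate $c$. In position space the first term of Eq.~(\ref{source}) is $O(R\jb{x+R}^{-r})$ for every $r$, as are all its derivatives. The term labeled $\kappa$ is
\[
\hat\phi(\kappa)\,|\kappa|^{-1}e^{i\kappa x}\,\check\mu_1\big((x+R\kappa^2)/\kappa\big),
\]
where the inverse transform $\check\mu_1$ is a Schwartz function. For $x\ge-2$ its argument has modulus $\gtrsim(|x|+R\kappa^2)^{1/2}$. Summing over $\kappa$, we see that on $x\ge-2$ every derivative of $c$ is $O((|x|+R)^{-r})$ for every $r$. We may therefore fix $R$, independently of $\phi$, $z$, and $N$, so that $|\sigma c|_*\le\frac12$. On the whole line, $\jb x\le C_R\kappa^2\jb{(x+R\kappa^2)/\kappa}$ gives
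\[
|c(x)|\le C_R\jb x^{-30}\Big(1+\sum_{j\ge1}\kappa_j^{60-71}\Big)\lesssim\jb x^{-30}.
\]

Split $c=\sigma c+\chi_Bc+\sigma(-fL-x)c$. The first part costs at most $X/2$. The second is supported in $B^\circ$ and costs $O(1)$. The third gives a vector of norm $O(L^{-29})$, which is below $N^{-10}$. Hence $X\le C+X/2$, and Eq.~(\ref{edge}) is proved.

\subsubsection{Fast packets}

An \emph{edge packet} is a vector $\Phi_y(e^{ikx}h)$, where $y$ is any edge, $k$ is real with $|k|\le2\delta L$, and $h$ is concentrated on $I_k=[-\ell\jb k,\ell\jb k]$. \emph{Every edge packet satisfies}
\begin{equation}
[\Phi_y(e^{ikx}h)]_z\lesssim\jb k^{1/2}.
\label{fast}
\end{equation}

Suppose that $y$ is a right end; left ends are treated by reflection. Choose an integer $t$ with $2\ell<|t|\le3\ell$ and $tk\le0$ such that $y+tp_0$ is the right end of $B$ modulo one. By Eq.~(\ref{rules}), applying $F^t$ changes the cost by $O(\jb k^{1/2})$. By Eqs.~(\ref{inter}) and~(\ref{gal}), the new envelope is concentrated on $I_k+tk$. If $|k|\le1$, Eq.~(\ref{edge}) finishes the proof. Otherwise
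\[
I_k+tk\subset[-5\ell|k|,-|k|]\subset[-fL/2,-|k|],
\]
and we split the packet into three parts as above. The part in $B^\circ$ has norm $O(\jb k^{1/2})$. The part beyond the left end is $O(N^{-\infty})$, that is, smaller than any power of $N$. The part multiplied by $\sigma(x)$ has $|\cdot|_*=O(\jb k^{-r})$ for every $r$, and Eq.~(\ref{edge}) applies to it.

\subsection{Waves in a corridor}

Let $y$ be the left end of a corridor. We consider two kinds of solution of $v''+k^2v=0$, each with an amplitude $A$ at the edges:
\begin{enumerate}
\item[(i)] $v=e^{ikx}$ with $|{\rm Re}\,k|\le2\delta L$ and $|{\rm Im}\,k|\le30/L$. Here $A=1$.
\item[(ii)] $v=\sin kx$ with $w>0$, $k=\pi m/(wL)=O(1)$, and $m$ a positive integer. Here $A=k$.
\end{enumerate}
\emph{In both cases}
\begin{equation}
|z^\ell-\zeta(k)|\;[\Phi_y(\chi v)]_z\lesssim A\jb{|k|}^{1/2}.
\label{corr}
\end{equation}
The small factor $A$ in case (ii) is the source of the power law.

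For $0\le t\le\ell$, Duhamel's formula gives
\begin{equation}
Y_t\equiv\cF^t(\chi v)-e^{-itk^2/2}\chi v
=\frac i2\int_0^te^{-i(t-\tau)k^2/2}\,\cF^\tau(\chi''v+2\chi'v')\,d\tau .
\end{equation}
The exponentials are bounded because ${\rm Im}\,k^2=O(1)$. Let $k'={\rm Re}\,k$. The function $\chi''v+2\chi'v'$ consists of two pieces, supported within distance two of $x=0$ and of $x=wL$. Each is $A\jb{k'}e^{ik'x}$ times a function with bounded derivatives. In case (ii) this holds because $v$ vanishes at both points. We apply Eq.~(\ref{gal}) and use
\[
\int_0^t\jb{x-\tau k'}^{-r-2}d\tau\lesssim\jb{k'}^{-1}\jb{\dist(x,I_{k'})}^{-r}.
\]
It follows that, for integer $t$, the vector $\Phi_{y+tp_0}Y_t$ is $A$ times a sum of two edge packets. Its norm and its cost are thus $O(A\jb{k'}^{1/2})$.

Outside the corridor, $\chi v$ is $O(A)$ and lives on two intervals of length two. Each translate of the corridor by $tp_0$ misses $B$. Hence $\|\Pi F^t\Phi_y(\chi v)\|\lesssim A\jb{k'}^{1/2}$ for $0\le t<\ell$. Equation~(\ref{corr}) now follows from Eq.~(\ref{rules}) and the identity
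\[
(z^\ell-\zeta(k))\,\Phi_y(\chi v)=\omega\,\Phi_yY_\ell-(F^\ell-z^\ell)\,\Phi_y(\chi v).
\]

\subsection{Spectral envelopes of the channels}

Call a channel \emph{resonant} if $p_n$ is within $\delta$ of a resonance $p_0$, and then put $s_n=\max(|p_n-p_0|,1/N)$. \emph{The cost of a channel obeys the Lorentzian bound}
\begin{equation}
[n]_z^2\lesssim1+\frac{s_n+N^{-1/2}}{|z^\ell-z_n^\ell|^2+s_n^2}
\label{env}
\end{equation}
\emph{if the channel is resonant, and $[n]_z\lesssim1$ otherwise.}

For a nonresonant momentum $p$, every orbit $q+tp$ enters the open arc $B$, since it is dense or has spacing less than $f$. By compactness there are $t_0$ and $\delta'>0$ such that every such orbit reaches depth $\delta'$ within $t_0$ steps. Split $|n\rangle$ by a fixed smooth partition of unity into arcs of length $\delta'/2$. By Eq.~(\ref{inter}) with $p_0=p_n$, each piece is carried into $B^\circ$, up to $O(N^{-\infty})$, in at most $t_0$ steps. Equation~(\ref{rules}) gives $[n]_z\lesssim1$.

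For a resonant channel put $k=k_n$, and note that $\jb k/L\asymp s_n+N^{-1/2}$. The partition~(\ref{cut}) writes $|n\rangle$, up to constant phases, as a sum of $\ell$ vectors $L^{-1/2}\Phi_y(\chi_Be^{ikx})$ and $\ell$ vectors $L^{-1/2}\Phi_y(\chi e^{ikx})$. A vector of the first kind is moved onto $B$ by some $F^t$ with $0\le t<\ell$, after which its envelope is concentrated on $[-fL,0]+tk$. It then splits into a vector of bounded norm in $B^\circ$ and $L^{-1/2}$ times two edge packets. Its cost is $O(1)$.

For the second kind, Eq.~(\ref{corr}) gives the required bound unless $|z^\ell-z_n^\ell|$ is small compared with $s_n$. In that case we use analyticity in $k$. The vector $\Phi_y(\chi e^{ikx})$ is the mean of $\Phi_y(\chi e^{i\tilde kx})$ over any circle in the complex $\tilde k$ plane centered at $k$. Take the radius to be $1/L$ if $|k|\ge10/L$, and $30/L$ otherwise. On this circle $|\tilde k^2-k^2|\asymp s_n$ and $\ell|\tilde k^2-k^2|<1$, so $|\zeta(\tilde k)-z_n^\ell|\ge c\,s_n$. If $|z^\ell-z_n^\ell|\le c\,s_n/2$, Eq.~(\ref{corr}) bounds the cost by $C\jb k^{1/2}/s_n$ on the circle, and hence at its center. This proves Eq.~(\ref{env}).

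\subsection{Counting levels}

Let $\cN(J)=\sum_n\|1_J(U)|n\rangle\|^2$ be the number of eigenvalues in $J$. \emph{For every measurable $J$,}
\begin{equation}
\E\,\cN(J)\lesssim N|J|+N^{1/4}.
\label{count}
\end{equation}

The $O(N^{1/4})$ channels with $s_n<N^{-3/4}$ contribute at most one each. By Eq.~(\ref{bridge}), it suffices to show that $\sum[n]_z^2\lesssim N$ over the remaining channels, for every $z$. This is clear for the nonresonant ones.

Consider the $O(Ns)$ channels on one side of a resonance with $s\le s_n<2s$. Their phases $\ell k_n^2/2$ are spaced by $\asymp s$ and cover a range $O(Ns^2)$. They therefore pass a given point of the circle $O(1+Ns^2)$ times. Each passage contributes $O(s^{-2})$ to the sum of the inverse denominators in Eq.~(\ref{env}). The total from these channels is at most a constant times
\[
Ns+(1+Ns^2)\,\frac{s+N^{-1/2}}{s^2}\lesssim Ns+\frac{N^{-1/2}}{s^2}.
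\]
The sum over dyadic $s$ between $N^{-3/4}$ and $\delta$ is $O(N)$, as required.

\section{Power-law localization}
\label{sec:lower}

\subsection{Trial states}

Take the resonance $p_0=0$, for which $\ell=1$ and $w=1-f>0$. We keep $\ell$ in the notation for later use. For each width $\Gamma\in[1/N,\delta/2]$ we construct $M$ states $\psi_i$, with associated channels $n_i$ and phases $\zeta_i$, such that
\begin{equation}
\|\psi_i\|\lesssim1,\qquad|\langle n_i|\psi_i\rangle|\ge\frac w4,\qquad
[\psi_i]_z^2\lesssim\frac\Gamma{|z^\ell-\zeta_i|^2},\qquad
\frac MN\gtrsim\Gamma+N^{-1/4}\sqrt\Gamma .
\label{trial}
\end{equation}
No channel will be used more than twice.

For $\Gamma\ge N^{-1/2}$ we use traveling waves. Take the $M\asymp N\Gamma$ channels with $\Gamma\le p_n-p_0\le2\Gamma$, the states $L^{-1/2}\Phi_y(\chi e^{ik_nx})$, and the phases $z_n^\ell$. The overlap has modulus $w+o(1)$ by Eq.~(\ref{momrep}), and the cost bound is Eq.~(\ref{corr}).

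For $\Gamma<N^{-1/2}$ we use standing waves. Let $M=\lceil N^{3/4}\sqrt\Gamma\,\rceil$. For $M\le m<2M$ and $k=\pi m/(wL)$, take the state $L^{-1/2}\Phi_y(\chi\sin kx)$ and the phase $\zeta(k)$. The cost bound follows from Eq.~(\ref{corr}), since $k^2/L\asymp M^2/N^{3/2}\asymp\Gamma$. Choose a channel with $|k_n-k|\le\pi/L$. Then
\[
\Big|\int_0^{wL}e^{i(k-k_n)x}dx\Big|\ge\frac{2wL}\pi,\qquad
\Big|\int_0^{wL}e^{-i(k+k_n)x}dx\Big|\lesssim\frac Lm ,
\]
so the overlap has modulus at least $w/\pi-o(1)$. The values of $k$ are more than $\pi/L$ apart, so each channel is chosen at most twice.

\subsection{Tail of the intensity distribution}

For a constant $\Lambda\ge1$ define the windows $J_i=\{z:|z^\ell-\zeta_i|\le\Lambda\Gamma\}$, which have length $O(\Lambda\Gamma)$. We claim that
\begin{equation}
\E\sum_i\|1_{J_i^c}(U)\psi_i\|^2\lesssim\frac M\Lambda,\qquad
\E\sum_i\cN(J_i)\lesssim\Lambda N\Gamma M.
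\label{two}
\end{equation}
The first bound follows from Eqs.~(\ref{bridge}) and~(\ref{trial}). For traveling waves, the second follows by applying Eq.~(\ref{count}) to each window, since $N\Gamma\ge N^{1/4}$. For standing waves, the phases $\ell k^2/2$ lie in a bounded range and are spaced by $\gtrsim M/N\ge\Gamma$. Each $z$ thus lies in $O(\Lambda)$ windows. We apply Eq.~(\ref{count}) to the set covered at least $j$ times and sum over $j$. The result is $O(\Lambda N\Gamma M+\Lambda N^{1/4})$, and $N\Gamma M\ge N^{1/4}$.

By Markov's inequality, with probability at least $1-\eta$ neither sum in Eq.~(\ref{two}) exceeds $2/\eta$ times the bound on its mean. Splitting the overlap into its parts inside and outside the window gives
\[
(w/4)^2\le2\|\psi_i\|^2\,\|1_{J_i}(U)|n_i\rangle\|^2+2\|1_{J_i^c}(U)\psi_i\|^2 .
\]
Choose $\Lambda$ to be a large multiple of $1/\eta$ and sum over $i$. On the event just described,
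\begin{equation}
\sum_i\sum_{z_\xi\in J_i}|\langle n_i|\xi\rangle|^2\ge c_1M,
\end{equation}
and this sum has $O(\eta^{-2}N\Gamma M)$ terms. For a small constant $c_2$, the terms with $P_{n_i\xi}<c_2\eta^2/\Gamma$ add up to at most $c_1M/2$. Each pair $(n,\xi)$ occurs at most twice, so
\begin{equation}
W(c_2\eta^2/\Gamma)\ge\frac{c_1M}{4N}\gtrsim\Gamma+N^{-1/4}\sqrt\Gamma .
\end{equation}
For an intensity $1\le x\le c_2\eta^2N$, take $\Gamma=\min(\delta/2,c_2\eta^2/x)$. Since $W$ is nonincreasing, Eq.~(\ref{lowerW}) follows. Equation~(\ref{lowerI}) follows from $\IPR\ge xW(x)$ at $x=c_\eta N$. The argument applies to any orthonormal eigenbasis, so degeneracies play no role.

\subsection{Broken parity}
\label{sec:twist}

Now let $f<1/2$, and fix $\epsilon\in(0,1)$ with $4\epsilon\notin\Z$. Constants may depend on $\epsilon$. The free propagator has a jump where $p=1$ meets $p=0$. Section~\ref{sec:abs} is unaffected, but Eq.~(\ref{inter}) now holds only for the terms $0\le n<N$ of Eq.~(\ref{momrep}).

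Call a channel \emph{exceptional} if $p_n$ is within $N^{-9/20}$ of $0$ or $1$. For a resonance inside $(0,1)$, the omitted terms have norm $O(L^{-60})$ in the proof of Eq.~(\ref{edge}) and $O(N^{-\infty})$ in the later steps. They are also $O(N^{-\infty})$ for nonresonant channels. For $p_0=0$ or $1$, a nonexceptional channel has $|k|\gtrsim N^{1/20}$. The omitted terms are again $O(N^{-\infty})$. So is the part multiplied by $\sigma$ in the proof of Eq.~(\ref{fast}), and Eq.~(\ref{edge}) is not needed. Thus the channel bounds hold for all nonexceptional channels, and Eq.~(\ref{corr}) holds at $p_0=1/2$.

We use the standing waves at $p_0=1/2$, with $\ell=2$ and $\Gamma=1/N$. Their windows lie in the set $|z^2-\omega|\lesssim N^{-1/2}$, where $\omega=e^{-2\pi i(\epsilon-N/4)}$. It remains to prove Eq.~(\ref{count}) for subsets of this set.

An exceptional channel at distance $j/N$ from $0$ or $1$ has
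\[
z_n^2/\omega=e^{-2\pi i(j^2/N-\beta)},\qquad\beta=\pm\epsilon-N/4,\qquad0<j\le N^{11/20}.
\]
The values of $j$ have unit spacing, and $\beta$ stays a fixed distance from $\Z$. Group the channels by the integer nearest to $j^2/N-\beta$. For $\Delta\ge N^{-1/3}$, the number with $|z_n^2-\omega|\le\Delta$ is then at most a constant times
\[
\sum_{1\le i\le2N^{1/10}}\big(1+\Delta\sqrt{N/i}\,\big)\lesssim\Delta N^{11/20}.
\]
Those with $|z_n^2-\omega|\le N^{-1/3}$ number $O(N^{13/60})$, which is less than $N^{1/4}$, and contribute at most one each to $\cN(J)$. For the others we use $[n]_z\le1/|z-z_n|\le2/|z^2-z_n^2|$. A dyadic sum gives $\sum[n]_z^2\lesssim N^{11/20+1/3}\le N$. This proves Eq.~(\ref{count}) for the sets in question and completes the proof of Theorem~1.

\section{Random unitary bump}
\label{sec:upper}

We return to the periodic quantization and to the ensemble~(\ref{haar}). By Eq.~(\ref{env}), $[n]_z^2\lesssim H_n$ for all $z$, where
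\begin{equation}
H_n=\frac Nj+\frac{N^{3/2}}{j^2},\qquad j=Ns_n\ge1,
\label{height}
\end{equation}
for resonant channels and $H_n=1$ otherwise. In particular $H_n\lesssim N^{3/2}$. By Eq.~(\ref{point}), a normalized dark state would have all its momentum components $O(N^{-9})$, so there are none. Summing the first part of Eq.~(\ref{point}) over channels gives $\tr\rho\lesssim N^{5/2}(1+N^{-20}\tr\rho)$. Hence $\tr\rho\lesssim N^{5/2}$, and
\begin{equation}
\rho_{nn}(z)\lesssim[n]_z^2\lesssim H_n,\qquad\int\rho_{nn}\,\frac{d\theta}{2\pi}=1 .
\label{rhonn}
\end{equation}

\subsection{Exact distribution of the eigenstates}

Reference~\cite{kh} assumes Gaussian fluctuations under a short-time envelope. For the random bump a precise form of this assumption can be proved. \emph{For any nonnegative function $G(z,\xi)$ that does not depend on the phase of $\xi$,}
\begin{equation}
\E\sum_\xi G(z_\xi,\xi)=\int\frac{d\theta}{2\pi}\;\E\Big[\|g\|^2\,G\big(z,g/\|g\|\big)\Big],
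\label{exact}
\end{equation}
\emph{where $g$ is a centered Gaussian vector, constructed below, with $\E\,gg^\dagger=\rho(z)$.} For the CUE, the weighted and normalized Gaussian on the right is the distribution known in other contexts as the Scrooge or GAP measure~\cite{gap}.

We use scattering quantization~\cite{ds}. Here $D=\Pi$, and Eq.~(\ref{flux}) says that $S(z)=\Pi\Psi(z)$ is unitary on the sites of the bump. Let $U_\alpha$ be the map with $u$ replaced by $e^{i\alpha}u$. It has the same law as $U$. The equation $U_\alpha\xi=z\xi$ reads $(z-T)\xi=Fv$ with $v=e^{i\alpha}u\Pi\xi$, and is therefore equivalent to
\[
\xi=\Psi(z)v,\qquad e^{i\alpha}uS(z)v=v .
\]
Since $U_\alpha=Ue^{i\alpha\Pi}$, its eigenphases and normalized eigenvectors can be chosen analytic in $\alpha$~\cite{kato}. They satisfy $d\theta/d\alpha=\|\Pi\xi\|^2=\|v\|^2/\|\Psi v\|^2>0$. Changing variables from $\alpha$ to $\theta$ on each branch gives
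\begin{equation}
\int_0^{2\pi}d\alpha\sum_\xi G(z_\xi,\xi)=\int_0^{2\pi}d\theta\sum_v\|\Psi v\|^2\,G\big(z,\Psi v/\|\Psi v\|\big),
\label{change}
\end{equation}
where $v$ runs over the unit eigenvectors of $uS(z)$.

For the CUE and fixed $z$, the matrix $uS(z)$ is again CUE. Its spectrum is almost surely simple, so by Fubini's theorem degeneracies do not affect Eq.~(\ref{change}). An eigenvector chosen at random is distributed, up to a phase, as $\gamma/\|\gamma\|$, where $\gamma$ is a standard complex Gaussian vector on the bump. The norm $\|\gamma\|$ is independent of this direction, and $\E\|\gamma\|^2$ is the number of eigenvectors. Averaging Eq.~(\ref{change}) gives Eq.~(\ref{exact}) with $g=\Psi\gamma$.

For the COE, note that $F$ is symmetric in the position basis, and hence so is $S=\sum_{t\ge0}z^{-t-1}\Pi(Fd)^tF\Pi$. With a symmetric unitary square root, $S^{1/2}uS^{1/2}$ is again COE. The same argument applies with $\gamma$ real and $g=\Psi S^{-1/2}\gamma$.

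In both cases $\|g\|\ge\|\Pi g\|=\|\gamma\|$, and $\gamma$ has $\asymp N$ components. By the Cauchy--Schwarz inequality,
\[
\E\big[|g_n|^{2\nu}\|g\|^{2-2\nu}\big]\le\big(\E|g_n|^{4\nu}\big)^{1/2}\big(\E\|\gamma\|^{4-4\nu}\big)^{1/2}\lesssim\rho_{nn}^\nu N^{1-\nu}.
\]
Together with Eqs.~(\ref{rhonn}) and~(\ref{exact}), this gives, for any set $J$,
\begin{equation}
\E\sum_{z_\xi\in J}|\langle n|\xi\rangle|^{2\nu}\lesssim\Big(\frac1N\sup_{z\in J}[n]_z^2\Big)^{\nu-1}.
\label{chan}
\end{equation}

\subsection{Tails and moments}

Take $\nu=3$ in Eq.~(\ref{chan}). The mean weight that channel $n$ has on eigenstates with $P_{n\xi}\ge x$ is then $O(H_n^2/x^2)$, and it never exceeds one. Each unit interval of $j$ in Eq.~(\ref{height}) contains $O(1)$ channels. For $1\le x\le N$ we obtain
\begin{equation}
N\,\E\,W(x)\lesssim\frac N{x^2}+\sum_{j\ge1}\min\Big(1,\frac{N^2}{j^2x^2}\Big)+\sum_{j\ge1}\min\Big(1,\frac{N^3}{j^4x^2}\Big)
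\lesssim\frac Nx+\frac{N^{3/4}}{\sqrt x}.
\end{equation}
Theorem~1 with $\eta=1/2$ supplies the matching lower bound. Inserting the upper bound in Eq.~(\ref{mom}), with $W\le1$ for $x\le1$, gives
\[
\E\,\overline{P^\nu}\lesssim1+\int_1^N\big(x^{\nu-3}+N^{-1/4}x^{\nu-5/2}\big)dx\lesssim1+N^{\nu-7/4}.
\]
Conversely, $\overline{P^\nu}\ge1$ by convexity, and $\E\,\overline{P^\nu}\ge(cN)^{\nu-1}\E\,W(cN)\gtrsim N^{\nu-7/4}$. This proves Eq.~(\ref{sharp}).

The fractal dimensions defined by $\E\,N^{-1}\sum_{n,\xi}|\langle n|\xi\rangle|^{2\nu}\asymp N^{-(\nu-1)D_\nu}$ are therefore
\begin{equation}
D_\nu=\min\Big(1,\frac3{4(\nu-1)}\Big).
\end{equation}
The transition is at $\nu=7/4$, and $D_2=3/4$. A cubic tail extending to $x\sim N$ would instead put the transition at $\nu=2$ and give $D_2=1$.

\subsection{The typical eigenstate}

Fix a small $\tau>0$. Let $J$ be the set of $z$ with $|z^\ell-\omega|\ge\tau$ for every resonance, each with its own $\ell$ and $\omega$. By Eq.~(\ref{count}), the mean fraction of eigenvalues outside $J$ is $O(\tau+N^{-3/4})$.

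For a small constant $c$, a resonant channel with $j^2\le c\tau N$ has $|z_n^\ell-\omega|\le\tau/2$. Equation~(\ref{env}) then gives $[n]_z\lesssim1$ on $J$ once $N$ is large. For all other channels we use Eq.~(\ref{height}). Equation~(\ref{chan}) with $\nu=2$ yields
\begin{equation}
\E\,\frac1N\sum_{z_\xi\in J}\IPR_\xi\lesssim1+\sum_{\sqrt{c\tau N}\le j\le N}\Big(\frac1j+\frac{\sqrt N}{j^2}\Big)\lesssim\log N+\tau^{-1/2}.
\end{equation}
Taking $\tau$ to be a small multiple of $\eta$ and applying Markov's inequality completes the proof of Theorem~2.

\section{Conclusion}

The mechanism identified by Kaplan and Heller, the slow decay of channels near the collision-free momenta, gives a rigorous lower bound on the intensity tail of their kicked map. For the random bump it gives the correct order of the tail up to intensities of order $\sqrt N$. Above that value, reflection at the edges of the bump makes the tail heavier. The mean IPR is then at least of order $N^{1/4}$ in the kicked map, and of exactly this order for the random bump. In the latter ensemble the mean exceeds the IPR of a typical state by a diverging factor, where the factor predicted in Ref.~\cite{kh} was two.

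These results do not conflict with the data of Ref.~\cite{kh}. Between $N=100$ and $N=1000$ the ratio $N^{1/4}/\log N$ changes by less than twenty percent, so the two laws are hard to separate in that range.

Several questions remain open. For the kicked map itself we have proved only lower bounds, and they hold for most bump heights rather than for a specified one. An upper bound would require control of the chaotic scattering on the scale of a single level, which the random bump provides through Eq.~(\ref{exact}). We have not proved a logarithmic lower bound for the typical state, nor followed the dependence of the constants on $f$. Finally, the two-dimensional billiard is not covered. Its corridors are bounded by curved obstacles, and the edge estimate~(\ref{edge}) would have to be replaced by one for grazing diffraction from a convex boundary.

\end{document}
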